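\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\V}{\mathbb{V}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\Pres}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title[Perfect crossed modules and asphericity]{Perfect Crossed Modules\\ and Whitehead's Asphericity Question\\ for Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
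\begin{abstract}
We show that Whitehead's asphericity question has a negative answer for Lie algebras over any field, and we determine exactly which presentations of Lie algebras are contained in an aspherical one. The mechanism is that, inside a finitely generated perfect algebra, a finitely generated ideal which is perfect as a crossed module can be killed by a non-singular system of equations. This works for Lie, Leibniz, associative and Poisson algebras alike. It also shows that the analogue of the Kervaire-Laudenbach-Howie conjecture holds for a finite-dimensional Lie algebra if and only if that algebra is soluble. Applied to universal central extensions, it proves that triviality and asphericity of balanced presentations of Lie algebras are undecidable.
\end{abstract}

\maketitle

\section{Introduction}
Perfect crossed modules behave uniformly with respect to central extensions. Extending work of Brown-Loday~\cite{BL87} on groups and of Edalatzadeh~\cite{Eda19} on Lie algebras, di~Micco and Van~der Linden~\cite{dMVdL20} proved that in any semi-abelian category with the \emph{Smith is Huq} property \SH, they are the crossed modules that admit a universal central extension. In this article we apply these objects to the oldest problem on crossed modules. A presentation determines a free crossed module, and it is called \emph{aspherical} when that crossed module has a trivial kernel. Whitehead~\cite{Whi41} asked, for groups: \emph{is every subpresentation of an aspherical presentation aspherical?} Since Adams~\cite{Ada55}, perfect subgroups have been known to be the obstacle; see the survey~\cite{Bog93}. Two related problems are the Kervaire-Laudenbach-Howie conjecture~\cite{How81}, which says that non-singular systems of equations have solutions, and Magnus's problem of deciding whether a presentation with as many relators as generators is trivial.

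We settle all three problems for Lie algebras. Whitehead's question has a negative answer over every field (Example~\ref{Ex:Main} has four generators and four relators), and the subpresentations of aspherical presentations can be characterised completely. Some non-singular system has no solution over a given Lie algebra as soon as that algebra contains a non-zero finitely generated perfect subalgebra. Magnus's problem is undecidable. The negative results all come from one elementary construction, which kills a perfect crossed module by adjoining equally many generators and relators.

The earlier results on Lie algebras known to us point in the opposite direction. Whitehead's question has a positive answer in the graded setting of rational homotopy theory~\cite{Ani86,HL87}, where no perfect subalgebras occur, and a single equation over a Lie algebra can always be solved~\cite{Bok62}. Free crossed modules of Lie algebras are studied in~\cite{Ell93}. It is well known for groups that an unsolvable non-singular system over a suitable perfect group would answer Whitehead's question; our contribution is to construct such systems for algebras. Our converse results are Lie versions of theorems of Adams, Howie and Howie-Schneebeli~\cite{Ada55,How81,HS83}, and their proof adapts the idea of Howie's towers. We obtain nothing about the three problems for groups, except that a positive answer to either of the first two cannot follow from categorical properties which groups share with Lie algebras (Remark~\ref{Rem:Groups}).

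Section~\ref{Sec:Revision} fixes the context, which is that of varieties of algebras satisfying Orzech's axiom. Section~\ref{Sec:Killing} contains the construction and a new characterisation of perfect crossed modules, Theorem~\ref{Thm:Perfect}. We apply it to Whitehead's question in Section~\ref{Sec:Whitehead} (Theorem~\ref{Thm:Whitehead}), and to universal central extensions and Magnus's problem in Section~\ref{Sec:UCE} (Theorem~\ref{Thm:UCE} and Corollary~\ref{Cor:Undecidable}). The remaining two sections concern Lie algebras only. There we prove the characterisation of subpresentations of aspherical presentations (Theorem~\ref{Thm:Characterisation}) and our result on equations (Theorem~\ref{Thm:Equations}).

\section{Revision of crossed modules and presentations}\label{Sec:Revision}

\subsection{Varieties of algebras}\label{Varieties}
Throughout, $k$ is a field and $\V$ is a variety of $k$-vector spaces with a finite set $\Omega$ of bilinear operations, closed under taking opposites. We assume that $\V$ is defined by identities which are multilinear or of the form $x*x=0$. We also assume \emph{Orzech's axiom}: for all $*$, $\star\in\Omega$, an identity
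\begin{equation}\label{Orzech}
(x\star y)*z=\sum_{*_1,*_2\in\Omega}\bigl(\lambda_{*_1,*_2}\;x*_1(y*_2z)+\mu_{*_1,*_2}\;y*_1(x*_2z)\bigr)
\end{equation}
with coefficients in $k$ holds in $\V$. Lie, Leibniz, associative, commutative associative and Poisson algebras are examples. Such a variety is a category of interest, hence it is semi-abelian and satisfies \SH; see~\cite{Orz72,CGVdL15}. Its objects are called \emph{algebras}.

For subspaces $M$ and $N$ of an algebra, $[M,N]$ denotes the span of all products $m*n$. If $M$ and $N$ are ideals, then $[M,N]$ is an ideal by~\eqref{Orzech}, and it is their Higgins commutator. We write $F(X)$ for the free algebra on $X$. Its abelianisation is the vector space $kX$, and the image of an element in $kX$ is its \emph{linear part}. By our assumption on the identities, for each algebra $E$ also $E[\varepsilon]=E\otimes_k k[\varepsilon]/(\varepsilon^2)$ lies in $\V$.

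\subsection{Perfect objects and universal central extensions}\label{Perfect}
A crossed module $M\to L$ is \emph{perfect} when $[L,M]=M$. By~\cite{dMVdL20}, this happens if and only if the morphism $L\otimes M\to M$ from the non-abelian tensor product is surjective, and if and only if $M\to L$ has a universal central extension among the crossed modules over $L$. We shall apply this notion to inclusions of ideals. An algebra $L$ is \emph{perfect} when $[L,L]=L$.

For $L=F/K$ with $F$ free, $H_2(L)=(K\cap[F,F])/[F,K]$ depends functorially on~$L$. Each ideal $N$ of $L$ induces an exact sequence
\begin{equation}\label{FiveTerm}
H_2(L)\to H_2(L/N)\to N/[L,N]\to L/[L,L]
\end{equation}
by~\cite[Theorem~5.9]{EVdL04}. If $L$ is perfect, then $[F,F]/[F,K]\to L$ is its universal central extension~\cite[Theorem~3.5]{CVdL14}.

\subsection{Presentations}\label{Presentations}
A \emph{presentation} $\Pres=(X\mid R)$ consists of a set $X$ and a family $R$ of elements of $F=F(X)$. It presents the quotient of $F$ by the ideal generated by $R$. It is a \emph{subpresentation} of $(X'\mid R')$ when $X\subseteq X'$ and $R$ is a subfamily of $R'$. It is \emph{balanced} when $X$ and $R$ are finite of the same size.

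Choose a new symbol $\hat r$ for each relator $r$, and put $G=F(X\sqcup\hat R)$. Let $d$, $c\colon G\to F$ be the retractions with $d(\hat r)=0$ and $c(\hat r)=r$, and let $K_d$ and $K_c$ be their kernels. The groupoid reflection of this reflexive graph normalises to the \emph{free crossed module}
\[
\partial\colon C=K_d/[K_d,K_c]\to F,
\]
where $\partial$ is induced by $c$. Its kernel
\[
\pi(\Pres)=(K_d\cap K_c)/[K_d,K_c]
\]
satisfies $[C,\pi(\Pres)]=0$.

\begin{definition}
A presentation $\Pres$ is \emph{aspherical} when $\pi(\Pres)=0$.
\end{definition}

In terms of the non-abelian tensor product of~\cite{dMVdL19}, this says that $K_d\otimes K_c\to K_d\cap K_c$ is surjective. For groups, the same construction yields the second homotopy group of the presentation complex. For Lie algebras, Lemma~\ref{Lem:Jacobian} gives the usual reformulation in terms of Fox derivatives.

\begin{lemma}\label{Lem:Contractible}
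A balanced presentation of the zero algebra is aspherical.
\end{lemma}
\begin{proof}
Here $\partial$ is a central extension of the free algebra $F$, so $C\cong\pi(\Pres)\times F$ and $C/[C,C]\cong\pi(\Pres)\oplus kX$. Since $c(K_d)=F$, we have $G=K_d+K_c$, so that $C/[C,C]=K_d/[G,K_d]$. This space is spanned by $\hat R$, because $\hat R$ generates the ideal $K_d$. Its dimension is thus at most $|R|=|X|$, and $\pi(\Pres)=0$.
\end{proof}

\subsection{Systems of equations}
A \emph{system of equations} over an algebra $L$, in a finite set of unknowns $T$, is a finite family $Q$ of elements of the coproduct $L\amalg F(T)$. We write $L_Q$ for the quotient of this coproduct by the ideal generated by $Q$. The system \emph{has a solution over $L$} when it is satisfied in some algebra containing $L$, that is, when $L\to L_Q$ is injective. It is \emph{non-singular} when its image under $L\amalg F(T)\to F(T)\to kT$ is linearly independent. This corresponds to the condition on exponent sums for groups.

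\section{Killing perfect crossed modules}\label{Sec:Killing}
Let $P$ be an algebra with generators $p_1$, \dots, $p_e$. Let $\theta_1$, \dots, $\theta_n$ be symbols, one for each pair $(p_l,*)$ with $*\in\Omega$. We write $A$ for the free unital associative algebra on these symbols and $A^+$ for the ideal they generate. An \emph{algebra under $P$} is an algebra $E$ with a morphism $P\to E$. It is an $A$-module, where the symbol for $(p_l,*)$ acts as $p_l*(-)$.

\begin{lemma}\label{Lem:Operators}
For $p\in P$ and $*\in\Omega$, there is an element of $A^+$ which acts as $p*(-)$ on every algebra under $P$. Hence $[P,N]=A^+N=\sum_i\theta_iN$ for each ideal $N$ of such an algebra. If $P$ is perfect, then there are $a_{ij}\in A^+$ such that
\begin{equation}\label{Idempotent}
\theta_j=\sum_{i=1}^n\theta_ia_{ij}\qquad(1\leq j\leq n)
\end{equation}
as operators on every algebra under $P$.
\end{lemma}
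\begin{proof}
Let $w$ be a monomial of length $\ell$ in the generators. By~\eqref{Orzech} and induction on $\ell$, the operator $w*(-)$ is given by a homogeneous element of $A$ of degree $\ell$, which does not depend on the algebra acted upon. This proves the first two claims. If $P$ is perfect, then each $p_l$ is a linear combination of monomials of length at least two. So each $\theta_j$ acts as an element of $(A^+)^2=\sum_i\theta_iA^+$.
\end{proof}

\begin{construction}\label{Constr:Block}
Let $P$ be finitely generated and perfect, and choose the $a_{ij}$ as in~\eqref{Idempotent}. Let $L$ be an algebra containing $P$, and let $b_1$, \dots, $b_n\in L$. The \emph{block with constants $b_i$} is the system
\begin{equation}\label{Block}
q_i=t_i-\sum_{j=1}^na_{ij}t_j-b_i\qquad(1\leq i\leq n)
\end{equation}
over $L$ in the unknowns $t_1$, \dots, $t_n$. The image of $q_i$ in $kT$ is $t_i$. So any finite union of blocks, in disjoint sets of unknowns, is a non-singular system with as many equations as unknowns. On the other hand, \eqref{Idempotent} gives
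\begin{equation}\label{Consequence}
\sum_{i=1}^n\theta_iq_i=-\sum_{i=1}^n\theta_ib_i
\end{equation}
in $L\amalg F(T)$, and the right hand side does not involve the unknowns.

Given a presentation $(X\mid R)$ of $L$, we lift the $p_l$ and the $b_i$ to $F(X)$. A finite union $Q$ of blocks then yields a presentation $(X\sqcup T\mid R\sqcup Q)$ of $L_Q$.
\end{construction}

\begin{proposition}\label{Prop:Killing}
Let $P$ be a finitely generated perfect subalgebra of $L$, and let $N$ be an ideal of $L$ generated by finitely many elements of $[P,N]$. There is a finite union $Q$ of blocks such that $L\to L_Q$ has kernel $N$ and the induced morphism $L/N\to L_Q$ is a split monomorphism. If $P\subseteq N$, then that morphism is an isomorphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:Operators}, each of the given generators of $N$ is of the form $\sum_i\theta_ib_i$ with $b_i\in N$. For each one, take the block with constants $b_i$. By~\eqref{Consequence}, $N$ vanishes in $L_Q$. Since all constants lie in $N$, sending the unknowns to zero defines a retraction $L_Q\to L/N$. If $P\subseteq N$, then the $a_{ij}$ act as zero on $L_Q$, so~\eqref{Block} says that all unknowns vanish there.
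\end{proof}

In particular, the ideal generated by $P$ can be killed without any other change to the algebra, since it is generated by $p_1$, \dots, $p_e\in[P,P]$. When $P=L$, the hypothesis on $N$ is the one of~\ref{Perfect}, and it is necessary.

\begin{theorem}\label{Thm:Perfect}
Let $L$ be a finitely generated perfect algebra and $N$ a finitely generated ideal of $L$. The crossed module $N\to L$ is perfect if and only if there is a non-singular system $Q$ over $L$ such that $L\to L_Q$ induces a split monomorphism $L/N\to L_Q$.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{Prop:Killing}. For the other, write $L=F/K$ with $F=F(X)$, and $L_Q=F'/K'$ with $F'=F(X\sqcup T)$. After lifting $Q$ to $F'$, we have $K'=K+kQ+[F',K']$. If $u+\sum_q\lambda_qq$ with $u\in K$ lies in $[F',F']$, then all $\lambda_q$ vanish by non-singularity, and $u\in[F,F]$. Hence $H_2(L)\to H_2(L_Q)$ is surjective. So is the map $H_2(L_Q)\to H_2(L/N)$ induced by a retraction. Their composite is the first arrow in~\eqref{FiveTerm}. As $L$ is perfect, it follows that $N=[L,N]$.
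\end{proof}

\section{Subpresentations of aspherical presentations}\label{Sec:Whitehead}
We now answer Whitehead's question. The proof is split into a proposition and a lemma.

\begin{theorem}\label{Thm:Whitehead}
If $\V$ contains a non-zero finitely generated perfect algebra, then some finite aspherical presentation in $\V$ has a subpresentation which is not aspherical. This applies to Lie algebras over any field.
\end{theorem}

\begin{proposition}\label{Prop:Subpresentations}
A finite presentation is a subpresentation of a balanced presentation of the zero algebra if and only if the linear parts of its relators are linearly independent.
\end{proposition}
\begin{proof}
In a balanced presentation $(X\mid R)$ of zero, the linear parts of the relators span $kX$, so they form a basis. Hence the condition is necessary. Conversely, if it holds, we may add relators until their linear parts form a basis. This gives a balanced presentation of a perfect algebra $P$. Now apply Proposition~\ref{Prop:Killing} with $N=L=P$.
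\end{proof}

\begin{lemma}\label{Lem:Spherical}
Let $(X\mid R)$ be a finite presentation of a perfect algebra $P$. Let $Q_0$ be the block with zero constants, in unknowns $T_0$, formed with respect to the generators $X$. Suppose that $\Pres$ contains $(X\sqcup T_0\mid R\sqcup Q_0)$ and presents an algebra~$E$. If $P\to E$ is non-zero, then $\Pres$ is not aspherical.
\end{lemma}
\begin{proof}
We use the notation of~\ref{Presentations} for $\Pres$. By~\eqref{Consequence}, the element $\sum_i\theta_iq_i$ of $F$ lies in the ideal generated by $R$. So it equals $c(\rho)$ for some $\rho$ in the ideal of $G$ generated by the symbols $\hat r$ with $r\in R$. Then $w=\sum_i\theta_i\hat q_i-\rho$ belongs to $K_d\cap K_c$.

The image of $P$ in $E$ is perfect and non-zero, so $\sum_i\theta_im_i\neq0$ for some $m_i\in E$. Define $g\colon G\to E[\varepsilon]$ by sending each generator of $\Pres$ to its class in $E$, each $\hat q_i$ to $\varepsilon m_i$, and the symbols of all other relators to zero. Modulo $\varepsilon$, the morphism $g$ factors through both $d$ and $c$. It therefore maps $K_d$ and $K_c$ into $\varepsilon E$, and it kills $[K_d,K_c]$. But $g(w)=\varepsilon\sum_i\theta_im_i\neq0$.
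\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Whitehead}]
Let $X$ be a finite generating set of a non-zero perfect algebra. For each $x\in X$, choose a relation of that algebra with linear part $x$. This gives a balanced presentation $(X\mid R)$ of a non-zero perfect algebra $P$. Since $P$ is a retract of $P_{Q_0}$, the presentation $(X\sqcup T_0\mid R\sqcup Q_0)$ is not aspherical by Lemma~\ref{Lem:Spherical}. It is contained in a finite aspherical one by Proposition~\ref{Prop:Subpresentations} and Lemma~\ref{Lem:Contractible}. A suitable Lie algebra occurs in the next example.
\end{proof}

\begin{example}\label{Ex:Main}
In the free Lie algebra on $x$, $y$, $s$, $t$, put $h=[x,y]$, and let a dot denote the adjoint action of the enveloping algebra, so that $yx\cdot s=[y,[x,s]]$. Consider the relators
\begin{align*}
r_1&=[h,x]-x, & q_1&=s-(2yx-xy)\cdot s+y^2\cdot t-y,\\
r_2&=[h,y]+y, & q_2&=t+x^2\cdot s-(2xy-yx)\cdot t.
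\end{align*}
In the enveloping algebra, $r_1=2xyx-x^2y-yx^2-x$ and $r_2=xy^2-2yxy+y^2x+y$. Hence
\[
[x,q_1]+[y,q_2]=-[r_1,s]+[r_2,t]-h.
\]
So the four relators imply $h=0$, then $x=y=0$, and then $s=t=0$. By Lemma~\ref{Lem:Contractible}, the presentation $(x,y,s,t\mid r_1,r_2,q_1,q_2)$ is aspherical.

Its subpresentation $(x,y\mid r_1,r_2)$ presents the perfect Lie algebra $P$ with basis $x$, $y$, $h$, which is $\mathfrak{sl}_2(k)$ when the characteristic is not $2$. In the free Lie algebra we have $[r_1,y]+[x,r_2]=[h,h]=0$, so that $[\hat r_1,y]+[x,\hat r_2]\in K_d\cap K_c$. The morphism to $P[\varepsilon]$ with $\hat r_1\mapsto0$ and $\hat r_2\mapsto\varepsilon y$ kills $[K_d,K_c]$ and sends this element to $\varepsilon h\neq0$. So this subpresentation is not aspherical. We also see that $q_1=q_2=0$ is a non-singular system which has no solution over $P$.
\end{example}

\begin{remark}\label{Rem:Groups}
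For commutative algebras, Theorem~\ref{Thm:Whitehead} reflects the familiar fact that in a non-local ring, a subsequence of a regular sequence need not be regular. Lie algebras are much closer to groups: both varieties have representable actions and are locally algebraically cartesian closed~\cite{Gra12}, and in both, subobjects of free objects are free. By Example~\ref{Ex:Main}, no such shared properties imply a positive answer to Whitehead's question, or the existence of solutions to non-singular systems. Proposition~\ref{Prop:Killing} itself is false for groups, because non-singular systems over finite groups have solutions~\cite{GR62}.
\end{remark}

\section{Universal central extensions and balanced presentations}\label{Sec:UCE}
By Theorem~\ref{Thm:Perfect}, we cannot impose arbitrary relations on a perfect algebra and keep the quotient as a retract. We can, however, make them central.

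\begin{theorem}\label{Thm:UCE}
From a finite presentation of a perfect algebra $L$, one can construct a balanced presentation $\Pres$ of a perfect algebra $E$ such that
\begin{enumerate}
\item the universal central extension of $L$ is a retract of $E$;
\item $L=0$ if and only if $E=0$, if and only if $\Pres$ is aspherical.
\end{enumerate}
The construction is effective when $k$ is a computable field.
\end{theorem}
\begin{proof}
Let $(X\mid S)$ be the given presentation, and write $L=F/K$. Since $L$ is perfect, for each $x\in X$ some linear combination $r_x$ of $S$ has linear part $x$. With $R=(r_x)_{x\in X}$, the presentation $(X\mid R)$ is balanced and presents a perfect algebra~$P$. We form $A$ and the $a_{ij}$ with respect to the generators $X$ of $P$.

The first part of Lemma~\ref{Lem:Operators}, applied to $F$, shows that $K=AS$ and $[F,K]=A^+S$. So the image $N$ of $[F,K]$ in $P$ is the ideal generated by the elements $\theta_js$ with $s\in S$. In $P$ we have
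\[
\theta_js=\sum_i\theta_i(a_{ij}s)\qquad\text{with}\qquad a_{ij}s\in N,
\]
so Proposition~\ref{Prop:Killing} applies to the ideal $N$ of $P$. We include $0$ among the generators of $N$. Thus $Q$ consists of the block with zero constants and, for each pair $(j,s)$, the block with constants $a_{ij}s$. Put $E=P_Q$ and $\Pres=(X\sqcup T\mid R\sqcup Q)$. This presentation is balanced, and $E$ is perfect because the linear parts of the relators form a basis. It was obtained using only linear algebra and the identities~\eqref{Orzech}.

Since $F=kR\oplus[F,F]$, we have
\[
P/N=F/(kR\oplus[F,K])\cong[F,F]/[F,K].
\]
By~\ref{Perfect} and Proposition~\ref{Prop:Killing}, this proves (1). If $L=0$, then $N=P$. So $E=0$ by Proposition~\ref{Prop:Killing}, and $\Pres$ is aspherical by Lemma~\ref{Lem:Contractible}. If $L\neq0$, then the image $P/N$ of $P$ in $E$ is non-zero, and $\Pres$ is not aspherical by Lemma~\ref{Lem:Spherical}.
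\end{proof}

\begin{corollary}\label{Cor:Undecidable}
Let $k$ be a prime field. No algorithm decides whether a balanced presentation of a Lie algebra over $k$ presents the zero algebra, and no algorithm decides whether it is aspherical.
\end{corollary}
\begin{proof}
By Bokut's version of the Adian-Rabin theorem~\cite{Bok74}, it is undecidable whether a finite presentation of a Lie algebra $L$ presents zero. Linear algebra decides whether $L$ is perfect. If it is not, then $L\neq0$. If it is, then by Theorem~\ref{Thm:UCE}, either algorithm would decide whether $L=0$.
\end{proof}

A related undecidability result, for graded algebras of global dimension two over the rationals, is due to Anick~\cite{Ani85}.

\section{The characterisation for Lie algebras}\label{Sec:Lie}
From now on, $\V$ is the variety of Lie algebras over $k$, and $U(L)$ is the enveloping algebra of $L$. We use without comment that for a subalgebra $H$ of $L$, the algebra $U(H)$ embeds into $U(L)$, which is a free left and right $U(H)$-module with a basis containing~$1$. Modules are left modules.

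In $U(F(X))=k\langle X\rangle$, each $r\in F(X)$ is uniquely of the form $\sum_{x}(\partial r/\partial x)\,x$. Given a presentation $(X\mid R)$ of $L$ and a morphism $L\to B$, the \emph{Jacobian over $B$} is the morphism of free modules $U(B)^{(R)}\to U(B)^{(X)}$ whose rows are the images of the vectors $(\partial r/\partial x)_{x\in X}$. The following is standard; compare~\cite{Ell93}.

\begin{lemma}\label{Lem:Jacobian}
A presentation of $L$ is aspherical if and only if its Jacobian over $L$ is injective.
\end{lemma}
\begin{proof}
Write $L=F/K$. By the Shirshov-Witt theorem $K$ is free, so the central extension $C\to K$ splits. Hence $\pi(\Pres)$ is the kernel of $C/[C,C]\to K/[K,K]$. Now $K_d/[K_d,K_d]$ is the free $F$-module on $\hat R$, and $K_d+K_c=K_d+K$. So $C/[C,C]$ is the free $L$-module on $\hat R$. Finally, the partial derivatives embed $K/[K,K]$ into $U(L)^{(X)}$; see~\cite[Section~VII.3]{HiSt97}.
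\end{proof}

\begin{definition}
A Lie algebra is \emph{locally indicable} when it has no non-zero finitely generated perfect subalgebra. An ideal $N$ of $L$ is \emph{hyperperfect} when, for every ideal $N'$ of $L$ properly contained in $N$, the algebra $N/N'$ is not locally indicable.
\end{definition}

The zero ideal is hyperperfect, and so is any ideal generated by finitely generated perfect subalgebras.

\begin{theorem}\label{Thm:Characterisation}
A presentation of a Lie algebra $L$ is a subpresentation of an aspherical presentation if and only if its Jacobian over $L/N$ is injective for some hyperperfect ideal $N$ of $L$.
\end{theorem}

No finiteness is assumed here. Necessity depends on the next result, whose counterpart for groups is in~\cite{HS83}.

\begin{proposition}\label{Prop:Tower}
Let $H$ be a locally indicable Lie algebra and $f\colon V\to W$ a morphism of free $U(H)$-modules. If $k\otimes_{U(H)}f$ is injective, then so is $f$.
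\end{proposition}
\begin{proof}
Suppose that there is a counterexample. Choose a basis $Y$ of $V$ and a non-zero $v$ in the kernel of $f$. Write $v$ as a finite sum of \emph{terms} $y_1\cdots y_\ell\,u$, where $u\in kY$ and the \emph{letters} $y_i$ lie in $H$. Let $n_\ell$ be the number of terms of length $\ell\geq0$. We compare finitely supported sequences $(n_\ell)$ at the largest index where they differ. This is a well-order, so we may choose $H$, $f$, $Y$, $v$ and the expression for $v$ with $(n_\ell)$ minimal.

Let $H'$ be the subalgebra generated by the letters. Then $v\in V'=U(H')Y$, and $V'\to W$ is a morphism of free $U(H')$-modules. The induced map $kY\to k\otimes_{U(H')}W$ is injective, because so is its composite with the projection to $k\otimes_{U(H)}W$. We may thus assume that $H=H'$. Now $H$ is finitely generated, and it is non-zero since $f$ is not injective. So there is a non-zero morphism $\varphi$ from $H$ to the abelian Lie algebra $k$. Let $H_0$ be its kernel. Among the terms which have a letter outside $H_0$, choose one of maximal length $\ell_0$. Let $z$ be such a letter of that term, and rescale $\varphi$ so that $\varphi(z)=1$.

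We have $U(H)=\bigoplus_{i\geq0}U(H_0)z^i$. So $V$ and $W$ are free over $U(H_0)$, and $Y_0=\bigcup_iz^iY$ is a basis of $V$. The map $k\otimes_{U(H_0)}f$ is a morphism of free $k[z]$-modules which is injective modulo $z$. It is therefore injective, as we see upon dividing an element of its kernel by the highest possible power of $z$. Hence $f$ is a counterexample over $H_0$ as well.

Write each letter as $y=y'+\varphi(y)z$ with $y'\in H_0$. Expand all terms, and move each $z$ to the right by means of $zy'=y'z+[z,y']$, where $[z,y']\in H_0$. A term $y_1\cdots y_\ell\,u$ becomes $y_1'\cdots y_\ell'\,u$ plus terms of length less than $\ell$ with respect to $H_0$ and $Y_0$. The terms of length greater than $\ell_0$ do not change at all. For the chosen term, $y_1'\cdots y_{\ell_0}'$ vanishes, since $z'=0$. So $n_{\ell_0}$ decreases and $n_\ell$ is unchanged for $\ell>\ell_0$, which contradicts minimality.
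\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Characterisation}]
Suppose that $(X\mid R)$ is contained in an aspherical presentation of $L'$, and let $M$ be the kernel of $L\to L'$. By Lemma~\ref{Lem:Jacobian}, the Jacobian of $(X\mid R)$ is injective over $L'$, hence over its subalgebra $L/M$.

Let $N$ be the sum of all hyperperfect ideals of $L$ contained in $M$. It is hyperperfect. Indeed, if $N'$ is properly contained in $N$, then some summand $N_1$ is not contained in $N'$, and $N_1/(N_1\cap N')$ embeds into $N/N'$.

We claim that $M/N$ is locally indicable. Let $P\subseteq M/N$ be finitely generated and perfect, and let $N_2/N$ be the ideal of $L/N$ it generates. Consider an ideal $N'$ of $L$ properly contained in $N_2$. If $N\not\subseteq N'$, then $N_2/N'$ contains $N/(N\cap N')$, which is not locally indicable. If $N\subseteq N'$, then $P$ has a non-zero image in $N_2/N'$. So $N_2$ is hyperperfect, whence $N_2=N$ and $P=0$.

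The Jacobian over $L/N$ is a morphism of free $U(M/N)$-modules, and applying $k\otimes_{U(M/N)}(-)$ to it gives the Jacobian over $L/M$. By Proposition~\ref{Prop:Tower} it is injective.

Conversely, let $N$ be hyperperfect, with an injective Jacobian over $L/N$. We construct increasing transfinite sequences of ideals $N_\alpha\subseteq N$ and of presentations $\Pres_\alpha$ of $L/N_\alpha$, in which the generators outside $X$ represent zero. We start with $N_0=0$ and $\Pres_0=(X\mid R)$, and take unions at limit ordinals. If $N_\alpha\neq N$, choose a non-zero finitely generated perfect subalgebra $P$ of $N/N_\alpha$, and let $N_{\alpha+1}/N_\alpha$ be the ideal of $L/N_\alpha$ it generates. By Proposition~\ref{Prop:Killing}, adding blocks to $\Pres_\alpha$ gives a presentation $\Pres_{\alpha+1}$ of $L/N_{\alpha+1}$. Here we lift the generators of $P$ and the constants to $F(X)$. The process ends with a presentation $\Pres$ of $L/N$ which contains $(X\mid R)$.

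An unknown $t_j$ occurs only in the relators of its own block, where $\partial q_i/\partial t_j=\delta_{ij}-a_{ij}$. The element $a_{ij}$ is a polynomial without constant term in lifts of elements of $N$, so it vanishes in $U(L/N)$. The Jacobian of $\Pres$ over $L/N$ is thus of the form
\[
\begin{pmatrix}J&0\\ \ast&1\end{pmatrix},
\]
where $J$ is the Jacobian of $(X\mid R)$ over $L/N$. It is injective, so $\Pres$ is aspherical by Lemma~\ref{Lem:Jacobian}.
\end{proof}

\begin{corollary}
A subpresentation of an aspherical presentation is aspherical whenever the induced morphism of Lie algebras has a locally indicable kernel.
\end{corollary}
\begin{proof}
In the first half of the previous proof, we then have $N=0$.
\end{proof}

\section{Equations over Lie algebras}\label{Sec:Equations}
We call a system over $L$ \emph{linear} when each of its members is of the form $q=\sum_{t\in T}m_{qt}\cdot t-b_q$ with $m_{qt}\in U(L)$ and $b_q\in L$. Blocks are linear.

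\begin{theorem}\label{Thm:Equations}
Let $L$ be a Lie algebra.
\begin{enumerate}
\item Every non-singular linear system has a solution over $L$ if and only if $L$ is locally indicable.
\item If $L$ is finite-dimensional, then every non-singular system has a solution over $L$ if and only if $L$ is soluble.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lem:Injective}
Let $B$ be locally indicable and $I$ an injective $B$-module. Let $(m_{qt})$ be a finite matrix over $U(B)$ whose matrix of constant terms has linearly independent rows. For any $b_q\in I$, there are $\xi_t\in I$ such that $\sum_tm_{qt}\xi_t=b_q$ for all $q$.
\end{lemma}
\begin{proof}
By Proposition~\ref{Prop:Tower}, the rows freely generate a submodule of $U(B)^T$. Extend to $U(B)^T$ the morphism which sends row $q$ to $b_q$, and let the $\xi_t$ be the images of the basis vectors.
\end{proof}

\begin{proposition}\label{Prop:Soluble}
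A non-singular system $Q$ over a soluble Lie algebra $L$ has a solution in a soluble Lie algebra containing $L$.
\end{proposition}
\begin{proof}
We use induction on the derived length. For $L=0$, put all unknowns equal to zero. Otherwise, let $M$ be the last non-zero term of the derived series. By induction, the image of $Q$ over $L/M$ has a solution $\tau$ in a soluble algebra $B\supseteq L/M$. Embed $U(B)\otimes_{U(L/M)}M$, which contains $M$, into an injective $B$-module $I$. Then $I$ is injective over $L/M$ as well, so $H^2(L/M,I)=0$. Hence the extension of $L/M$ by $I$ induced by $L$ splits, and we obtain an embedding $L\to I\rtimes B$ which lifts $L\to B$.

For $\xi\in I^T$ and $q\in Q$, in $I\rtimes B$ we have
\[
q(\tau+\xi)=q(\tau)+\sum_tm_{qt}\xi_t,
\]
because $I$ is an abelian ideal. Here $q(\tau)\in I$ and $m_{qt}\in U(B)$, and the constant terms of the $m_{qt}$ are the coordinates of the image of $q$ in $kT$. By Lemma~\ref{Lem:Injective}, some $\tau+\xi$ is a solution.
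\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Equations}]
If $L$ has a non-zero finitely generated perfect subalgebra, then Proposition~\ref{Prop:Killing} gives a non-singular linear system which kills it. A finite-dimensional algebra that is not soluble has such a subalgebra, namely the term at which its derived series stabilises. Together with Proposition~\ref{Prop:Soluble}, this proves (2) and one half of (1).

Now let $L$ be locally indicable, and embed the adjoint module $L$ into an injective $L$-module $I$. By Lemma~\ref{Lem:Injective}, any non-singular linear system is satisfied by elements of $I$. It remains to embed the vector space $I$ into a Lie algebra in which $[a,b]=a\cdot b$ for all $a\in L$ and $b\in I$. Extend a basis of $L$ to a basis of $I$, well-ordered so that the elements of $L$ come last. Consider the associative algebra on this basis, with a rewriting rule $ab\mapsto ba+a\cdot b$ whenever $a\in L$ and $a>b$. The only ambiguities are the words $abc$ with $a>b>c$ and $a$, $b\in L$. As in the proof of the Poincar\'e-Birkhoff-Witt theorem, they are resolved by the identity $a\cdot(b\cdot c)-b\cdot(a\cdot c)=[a,b]\cdot c$. By the Diamond Lemma~\cite{Ber78}, $I$ embeds into this algebra, and we take the commutator bracket.
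\end{proof}

\begin{remark}
We do not know whether all non-singular systems, linear or not, have a solution over an arbitrary locally indicable Lie algebra. For groups this is a theorem of Howie~\cite{How81}.
\end{remark}

\end{document}
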